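\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\Ufin}{\mathscr{U}_{\rm fin}}
\newcommand{\Usin}{\mathscr{U}_{\rm SIN}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathbf b}
\newcommand{\mm}{\mathbf m}
\newcommand{\brho}{\boldsymbol\rho}

\title[Cocycle Superrigidity beyond Finite Type]{Exactness, Uniformly Bounded Representations,\\ and Cocycle Superrigidity beyond Finite Type}
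\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countably infinite exact group. We construct a uniformly bounded representation $\pi$ of $\Gamma$ on $\ell^1$ such that no nontrivial weakly mixing action of $\Gamma$ is cocycle superrigid for the target $\ell^1\rtimes_\pi\Gamma$. Hence Popa's Cocycle Superrigidity Theorem does not extend from targets of finite type to unitarily representable SIN targets. For a product of two infinite groups, we show that it extends to all these targets if and only if the product is not exact. We also show that Bernoulli shifts of Kazhdan groups are superrigid for $H\rtimes_\pi\Lambda$, where $\pi$ is any uniformly bounded representation of a countable group on a Hilbert space. For non-amenable products the same holds with any UMD space in place of $H$, by an equivariant change of density.
\end{abstract}

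\maketitle

\section{Introduction}

This paper is about the target groups in Popa's Cocycle Superrigidity Theorem. Let $\Gamma\curvearrowright(X,m)$ be a measure preserving action of a countable group on a standard probability space, and let $G$ be a Polish group. A \emph{cocycle} is a measurable map $w\colon\Gamma\times X\to G$ with $w(gh,x)=w(g,hx)w(h,x)$ almost everywhere. It \emph{untwists} if $\varphi(gx)^{-1}w(g,x)\varphi(x)$ is essentially independent of $x$ for some measurable $\varphi\colon X\to G$. The action is \emph{$G$-superrigid} if every cocycle with values in $G$ untwists. A \emph{Bernoulli shift} is the action $(gx)_v=x_{g^{-1}v}$ on $X_0^\Gamma$, where the base $X_0$ is a standard probability space other than a single atom.

The class $\Ufin$ of groups of \emph{finite type} consists of the closed subgroups of unitary groups of separable II$_1$-factors. It contains all countable groups.

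\begin{theorem}[Popa \cite{Po07,Po08}]\label{thm:popa}
Let $\Gamma$ be an infinite Kazhdan group, or the product of a non-amenable group and an infinite group. Then the Bernoulli shifts of $\Gamma$ are $G$-superrigid for every $G\in\Ufin$.
\end{theorem}

In \cite[\S6]{Po07}, Popa posed the problem of extending his theorem to a larger class of targets. He also observed that a group of finite type is \emph{SIN} (it has a compatible bi-invariant metric) and \emph{unitarily representable} (it embeds as a closed subgroup of $\mathcal U(\ell^2)$). Write $\Usin$ for the class of Polish groups with these two properties. The weak mixing steps of Popa's proof use only the bi-invariant metric, as Furman's account \cite{Fu07} makes clear. The basic case of the problem is therefore the following.

\begin{question*}
Does Theorem \ref{thm:popa} hold for all Polish SIN targets, or at least for all targets in $\Usin$?
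\end{question*}

A positive answer for $\Usin$ would follow from the equality $\Usin=\Ufin$, but Ando, Matsuzawa, Thom and T\"ornquist \cite{AMTT} disproved this equality. If $\pi$ is a uniformly bounded representation of a countable group $\Lambda$ on a separable Hilbert space $H$, then $H\rtimes_\pi\Lambda\in\Usin$. By an equivariant Maurey--Nikishin factorization, they showed that this group is of finite type only when $\pi$ is unitarizable. They did not study cocycles with values in it. For general SIN targets, Chung and Jiang \cite{CJ} proved superrigidity results for H\"older continuous cocycles over full shifts. As far as we know, the question for measurable cocycles has remained open.

We show that the answer is negative. For product groups, the role of amenability in Theorem \ref{thm:popa} is taken over by exactness (Definition \ref{def:exact}).

\begin{theorem}[Main Theorem]\label{thm:main}
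Let $\Gamma$ be a countably infinite group.
\begin{itemize}
\item[(a)] If $\Gamma$ is exact, it has a uniformly bounded representation $\pi$ on $\ell^1$ with the following property. The group $G=\ell^1\rtimes_\pi\Gamma$ belongs to $\Usin$, and no weakly mixing action of $\Gamma$ on a non-atomic probability space is $G$-superrigid.
\item[(b)] If $\Gamma$ is a product of two infinite groups, the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ is not exact.
\item[(ii)] Every Bernoulli shift of $\Gamma$ is $G$-superrigid for every $G\in\Usin$.
\item[(iii)] Some Bernoulli shift of $\Gamma$ is $(\ell^1\rtimes_\pi\Gamma)$-superrigid for every uniformly bounded $\pi$.
\end{itemize}
\end{itemize}
\end{theorem}

Countable linear groups \cite{GHW} and hyperbolic groups \cite[\S5.3]{BO} are exact, so (a) applies to ${\rm SL}_3(\Z)$ and to $\mathbb F_2\times\mathbb F_2$. Non-exact groups were constructed by Gromov \cite{Gr} and Osajda \cite{Os}. If unitary representability is dropped, superrigidity fails for every group, by an elementary argument (Proposition \ref{prop:c0}).

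Our second result shows that Popa's theorem does extend to the groups of \cite{AMTT}.

\begin{theorem}\label{thm:positive}
Let $\pi$ be a uniformly bounded representation of a countable group $\Lambda$ on a separable Banach space $E$. The Bernoulli shifts of $\Gamma$ are $(E\rtimes_\pi\Lambda)$-superrigid in each of the following cases.
\begin{itemize}
\item[(i)] $\Gamma$ is the product of a non-amenable group and an infinite group, and $E$ is a UMD space.
\item[(ii)] $\Gamma$ is an infinite Kazhdan group, and $E$ is a Hilbert space.
\end{itemize}
\end{theorem}

Thus the targets in $\Usin$ for which a Bernoulli shift of ${\rm SL}_3(\Z)$ is superrigid form a class strictly between $\Ufin$ and $\Usin$. For $1\le p<\infty$, a Bernoulli shift of $\mathbb F_2\times\mathbb F_2$ is superrigid for all the groups $\ell^p\rtimes_\pi\Lambda$ if and only if $p>1$.

Let us describe the proofs. Theorem \ref{thm:main} (a) is proved in \S2, and it gives (iii)$\Rightarrow$(i) in (b). The implication (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:sin}. We prove (i)$\Rightarrow$(ii) and Theorem \ref{thm:positive} (i) in \S3, and Theorem \ref{thm:positive} (ii) in \S4. The central issue is whether an almost equivariant map from $X$ to a metric $\Gamma$-space must be almost constant.

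We use two ideas from \cite{AMTT}. The first is that $E\rtimes_\pi\Gamma$ is unitarily representable as soon as $E$ is, whether or not the relevant positive definite function is $\pi$-invariant. Restricting a configuration to a large ball of $\Gamma$ is an almost equivariant map which is far from constant. When $\Gamma$ is exact, we linearize its range in a copy of $\ell^1$ on which $\Gamma$ acts uniformly boundedly. Conversely, the existence of such maps into a space that embeds uniformly in Hilbert space forces exactness.

The second idea is to make a change of density invariant by taking the element of least norm in an invariant convex subset of $L^2$. When $E$ is UMD, almost equivariant maps yield an equivariant operator from $\ell^\infty(\Gamma)$ to a reflexive space, and the convexity argument turns this operator into an invariant mean.

For Kazhdan groups the difficulty is that, by \cite{AMTT}, the target need not carry an invariant Hilbertian structure to which property (T) could be applied. We show that such a structure exists on a rescaled limit of the space of $H$-valued functions on a Bernoulli shift.

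\section{The class $\Usin$ and uniformly bounded representations on $\ell^1$}

In this section we fix notation and construct the counterexamples. All Banach spaces are regarded as real. We equip $\Gamma$ with a proper, left-invariant, integer-valued metric $d_\Gamma$ and put $|g|=d_\Gamma(e,g)$. The closed ball $B(g,r)$ is empty when $r<0$.

\begin{definition}\label{def:exact}
The group $\Gamma$ is \emph{exact} if for every finite $S\subset\Gamma$ and $\varepsilon>0$ there are a finite $Q\subset\Gamma$ and probability measures $\nu_g$ supported on $gQ$ such that $\|\nu_{gs}-\nu_g\|_1\le\varepsilon$ for all $g\in\Gamma$ and $s\in S$.
\end{definition}

This is equivalent to exactness of $C^*_r(\Gamma)$, see \cite[\S5.1]{BO}. Taking product measures shows that a product of two exact groups is exact.

Let $\pi$ be a uniformly bounded representation of a countable group $\Lambda$ on a separable Banach space $(E,|\cdot|)$. Then $\|\xi\|=\sup_{\lambda}|\pi(\lambda)\xi|$ is an equivalent invariant norm. The next lemma is the argument of \cite[\S2]{AMTT}.

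\begin{lemma}\label{lem:sin}
The Polish group $E\rtimes_\pi\Lambda$ is SIN. If $E=\ell^1$, it belongs to $\Usin$.
\end{lemma}

\begin{proof}
Let the distance from $(\xi,\lambda)$ to $(\xi',\lambda')$ be $\min(1,\|\xi-\xi'\|)$ if $\lambda=\lambda'$, and $1$ otherwise. This metric is compatible and bi-invariant. The function $\exp(-\sum_i|\xi_i|)$ is positive definite on $\ell^1$. Its extension by zero is a continuous positive definite function on $\ell^1\rtimes_\pi\Lambda$ that generates the neighborhoods of the identity. A Polish group with such a function is unitarily representable \cite[Theorem 2.1]{Gao}.
\end{proof}

Let $G$ be a Polish group with a compatible bi-invariant metric $d\le1$. Such a metric is complete. For a cocycle $w$ with values in $G$, let $Z_w=L^0(X\times X,G)$, with the complete separable metric $d_Z(f,f')=\int d(f,f')$. The group $\Gamma$ acts isometrically on $Z_w$ by
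\[
(g\cdot f)(gx,gx')=w(g,x)f(x,x')w(g,x')^{-1}.
\]
For a weakly mixing action, $w$ untwists if and only if $Z_w$ has a fixed point (Lemma \ref{lem:untwist}).

Suppose that $G=E\rtimes_\pi\Lambda$ and $w(g,x)=(c(g,x),\theta(g))$ for a homomorphism $\theta\colon\Gamma\to\Lambda$. Then $L^0(X\times X,E)\subset Z_w$ is invariant. On it the action is affine, $g\cdot f=\sigma_gf+b(g)$, where
\begin{equation}\label{eq:affine}
(\sigma_gf)(gx,gx')=\pi(\theta(g))f(x,x'),\qquad b(g)(gx,gx')=c(g,x)-c(g,x').
\end{equation}
This action commutes with the involution $f^*(x,x')=-f(x',x)$. It therefore preserves the space $V$ of \emph{odd} functions, those with $f=f^*$. We put
\[
\rho(f)=\Big(\int\min(1,\|f\|^2)\Big)^{1/2}.
\]
Then $\rho(f-f')$ is a complete invariant metric on $V$ which defines convergence in measure.

We first dispose of general SIN targets.

\begin{proposition}\label{prop:c0}
No ergodic action of a countable group on a non-atomic probability space is $c_0$-superrigid.
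\end{proposition}

\begin{proof}
For each integer $R\ge1$, partition $X$ into finitely many sets $A$ with $m(A)\le(R\,|B(e,R)|)^{-1}$. List all the functions
\[
x\mapsto\max_{g\in B(e,R)}(1-|g|/R)1_A(gx)
\]
obtained in this way as $f_1,f_2,\dots$. Each is supported on a set of measure at most $1/R$, and changes by at most $|h|/R$ when $x$ is replaced by $hx$. So $f_n\to0$ in measure, and $c(g,x)=(f_n(gx)-f_n(x))_n$ is a cocycle with values in $c_0$. Also $\limsup_nf_n=1$ everywhere.

Suppose that $c(g,x)=\xi(gx)-\xi(x)+\theta(g)$ with $\xi\colon X\to c_0$ measurable. The function $u_n=f_n-\xi_n$ satisfies $u_n(gx)=u_n(x)+\theta_n(g)$. Comparing distributions gives $\theta_n=0$, so $u_n$ is constant by ergodicity. These constants tend to $0$, because $f_n$ and $\xi_n$ tend to $0$ in measure. Hence $f_n\to0$ almost everywhere, a contradiction.
\end{proof}

For the rest of this section $\Gamma$ is exact.

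\begin{definition}
A \emph{window} is a triple $(g,r,a)$ with $g\in\Gamma$, $r\in\Z$ and $a\colon B(g,r)\to\{0,1\}$. Its \emph{subwindows} are the triples $(h,t,a|_{B(h,t)})$ with $d_\Gamma(g,h)\le r-t$. Join each window to each such subwindow by an edge of length $r-t$. Let $(\Omega,D)$ be the set of windows with the resulting path metric.
\end{definition}

Any two windows have a common subwindow of negative radius, so $D$ is finite. The set $\Omega$ is countable, and $\Gamma$ acts on it isometrically by translation.

Let $\omega=(g,r,a)$ and $\omega'=(g',r',a')$ satisfy $D(\omega,\omega')\le R$. Every window on a shortest path between them has its center in $B(g,R)$ and its radius in $[r-R,r+R]$. Its domain therefore contains $B(g,r-2R)$. Hence
\begin{equation}\label{eq:close}
d_\Gamma(g,g')\le R,\qquad |r-r'|\le R,\qquad a=a'\text{ on }B(g,r-2R).
\end{equation}

\begin{lemma}\label{lem:kernel}
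For every integer $R\ge0$ and $\varepsilon>0$ there are $q\in\N$ and an operator $M$ on $\ell^1(\Omega)$ with the following properties. Each $M\delta_\omega$ is a finitely supported probability measure within distance $q$ of $\omega$, and $\|M\delta_\omega-M\delta_{\omega'}\|_1\le\varepsilon$ whenever $D(\omega,\omega')\le R$.
\end{lemma}

\begin{proof}
By exactness there are $q_0\in\N$ and probability measures $\nu_g$ on $B(g,q_0)$ with $\|\nu_g-\nu_{g'}\|_1\le\varepsilon/2$ whenever $d_\Gamma(g,g')\le R$. Fix an integer $L>4R/\varepsilon$. For $\omega=(g,r,a)$, choose $h$ with law $\nu_g$. Independently, choose $t$ uniformly among the $L$ consecutive integers ending at $r-q_0-4R$. Let $M\delta_\omega$ be the law of the subwindow $(h,t,a|_{B(h,t)})$. We may take $q=q_0+4R+L$.

If $D(\omega,\omega')\le R$, the two laws of $(h,t)$ are at $\ell^1$-distance at most $\varepsilon/2+2R/L\le\varepsilon$. By \eqref{eq:close}, all the balls $B(h,t)$ that occur for either window lie in $B(g,r-2R)$, where $a=a'$. So $M\delta_\omega$ and $M\delta_{\omega'}$ are the images of these two laws under the same map.
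\end{proof}

We now linearize $\Omega$. Uniformly Lipschitz actions on $\ell^1$ and on subspaces of $L^1$ have been constructed from coarse geometry by Dru\c tu--Mackay \cite{DM}, Vergara \cite{Ve} and Gartland \cite{Ga}. The next proposition is in the same spirit. Let $E_0$ be the space of finitely supported real functions on $\Omega$ with sum zero.

\begin{proposition}\label{prop:norm}
There are a norm $N$ on $E_0$ and integers $R_j\nearrow\infty$ such that:
\begin{itemize}
\item[(i)] $N(\delta_\omega-\delta_{\omega'})\le2^{j+2}$ if $D(\omega,\omega')\le R_j$, and $N(\delta_\omega-\delta_{\omega'})\ge2^{j+1}$ if $D(\omega,\omega')>2R_j$;
\item[(ii)] $N(gv)\le4N(v)$ for all $g\in\Gamma$ and $v\in E_0$;
\item[(iii)] the completion $E_1$ of $(E_0,N)$ is isomorphic to a complemented subspace of $\ell^1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $R_0=0$ and $M_0=1$. For $k\ge1$, let $M_k$ and $q_k$ be given by Lemma \ref{lem:kernel} with $R=R_{k-1}$ and $\varepsilon=4^{-k}$. Put $R_k=2R_{k-1}+q_k+1$ and $P_k=M_k\cdots M_0$. Both $M_k\delta_\omega$ and $P_k\delta_\omega$ are supported within distance $R_k$ of $\omega$. If $p$ is a probability measure supported within distance $R_{k-1}$ of $\omega$, then
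\begin{equation}\label{eq:flat}
\|M_k(p-\delta_\omega)\|_1\le4^{-k}.
\end{equation}
Define
\[
N(v)=\sum_{k\ge0}2^k\|M_kv\|_1\ \ge\ \|v\|_1 .
\]

(i) If $D(\omega,\omega')\le R_j$, the terms with $k\le j$ contribute at most $2^{j+2}-2$, and the others at most $1$. In particular $N$ is finite on $E_0$. If $D(\omega,\omega')>2R_j$, then $M_j\delta_\omega$ and $M_j\delta_{\omega'}$ have disjoint supports.

(ii) The measure $gM_{k-1}\delta_\omega$ is supported within distance $R_{k-1}$ of $g\omega$. By \eqref{eq:flat}, for $k\ge1$,
\[
\|M_kgv\|_1\le\|M_kgM_{k-1}v\|_1+4^{-k}\|v\|_1\le\|M_{k-1}v\|_1+4^{-k}\|v\|_1 .
\]
Summing gives $N(gv)\le2N(v)+2\|v\|_1\le4N(v)$.

(iii) Let $W$ be the $\ell^1$-sum of copies of $\ell^1(\Omega)$ indexed by $k\ge0$. By \eqref{eq:flat}, $\|P_k-M_k\|\le4^{-k}$. So $Jv=(2^kP_kv)_k$ defines a bounded operator $J\colon E_1\to W$. By (i), $N(\delta_\omega-M_{k+1}\delta_\omega)\le2^{k+3}$. So
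\[
T(u)=\sum_{k\ge0}2^{-k}(1-M_{k+1})u_k
\]
extends from finitely supported $u$ to a bounded operator $T\colon W\to E_1$.

For $v=\delta_\omega-\delta_{\omega'}$, telescoping gives $TJv=\lim_k(v-P_kv)$. When $k$ is large, $\|P_kv\|_1\le3\cdot4^{-k}$, and $P_kv$ is supported within distance $R_{k+1}$ of $\omega$. Writing $P_kv=\sum_\eta(P_kv)(\eta)(\delta_\eta-\delta_\omega)$, we get $N(P_kv)\le3\cdot4^{-k}2^{k+3}\to0$. Hence $TJ=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Let $E=\ell^1(\N,E_1)$, with the diagonal representation $\pi$ of $\Gamma$. It is uniformly bounded. Every infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$ \cite{Pe}, so $E\cong\ell^1$. By Lemma \ref{lem:sin}, $G=E\rtimes_\pi\Gamma\in\Usin$.

Let $\Gamma\curvearrowright(X,m)$ be weakly mixing, and fix $A\subset X$ with $0<m(A)<1$. The map $x\mapsto\hat x\in\{0,1\}^\Gamma$ given by $\hat x(h)=1_A(h^{-1}x)$ is equivariant. Put
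\[
\omega_j(x)=\big(e,\,4R_j,\,\hat x|_{B(e,4R_j)}\big),\qquad
c_j(g,x)=2^{-j}\big(\delta_{\omega_j(gx)}-\delta_{g\omega_j(x)}\big).
\]
The windows $\omega_j(gx)$ and $g\omega_j(x)$ have a common subwindow with center $e$ and radius $4R_j-|g|$. Their distance is thus at most $2|g|$, for all $j$ and $x$. By Proposition \ref{prop:norm} (i), $c(g,x)=(c_j(g,x))_j$ lies in $E$. Since $c(gh,x)=c(g,hx)+\pi(g)c(h,x)$, the map $w(g,x)=(c(g,x),g)$ is a cocycle with values in $G$.

Suppose that $\varphi\colon X\to G$ untwists $w$. The $\Gamma$-component $\varphi_0$ of $\varphi$ satisfies $\varphi_0(gx)=g\varphi_0(x)\theta(g)^{-1}$ for a homomorphism $\theta$, so it is constant by Lemma \ref{lem:wm}. Therefore the fixed point $f(x,x')=\varphi(x)\varphi(x')^{-1}$ of $Z_w$ takes values in $E$, and it is odd. By \eqref{eq:affine}, each map
\[
(x,x')\mapsto f_j(x,x')-2^{-j}\big(\delta_{\omega_j(x)}-\delta_{\omega_j(x')}\big)
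\]
is equivariant from $X\times X$ to $E_1$. Lemma \ref{lem:wm}, applied with an equivalent invariant norm, shows that it is constant. Being odd, it vanishes. Since $f$ takes values in $E$, we obtain
\begin{equation}\label{eq:sum}
\sum_j2^{-j}N\big(\delta_{\omega_j(x)}-\delta_{\omega_j(x')}\big)<\infty\quad\text{for almost all }(x,x').
\end{equation}
If $x\in A$ and $x'\notin A$, the windows $\omega_j(x)$ and $\omega_j(x')$ disagree at $e$. By \eqref{eq:close} their distance exceeds $2R_j$. Every term in \eqref{eq:sum} is then at least $2$, a contradiction.
\end{proof}

\section{Product groups and equivariant change of density}

In this section we prove Theorem \ref{thm:main} (b) (i)$\Rightarrow$(ii) and Theorem \ref{thm:positive} (i). A non-exact product has a non-exact factor, so both follow from the next statement.

\begin{theorem}\label{thm:product}
Let $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_2$ infinite. A Bernoulli shift $X$ of $\Gamma$ is $G$-superrigid in each of the following cases.
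\begin{itemize}
\item[(1)] $\Gamma_1$ is not exact, and $G\in\Usin$.
\item[(2)] $\Gamma_1$ is not amenable, and $G=E\rtimes_\pi\Lambda$, where $E$ is a separable UMD space, $\Lambda$ is countable and $\pi$ is uniformly bounded.
\end{itemize}
\end{theorem}

The first step adapts the commutation argument of \cite{Po08}.

\begin{lemma}\label{lem:almost}
Let $\Gamma$ and $X$ be as above, and let $w$ be a cocycle with values in a Polish SIN group. There are $f_n\in Z_w$ with $d_Z(s\cdot f_n,f_n)\to0$ for all $s\in\Gamma_1$. In the situation of \eqref{eq:affine}, they can be taken in $V$.
\end{lemma}

\begin{proof}
Let finite sets $Q_n$ increase to $\Gamma_2$. Let $z=z_n(x,x')\in X$ equal $x'$ on $\Gamma_1\times Q_n$ and $x$ elsewhere. The map $z_n\colon X\times X\to X$ is measure preserving and $\Gamma_1$-equivariant. For $g\in\Gamma_2$ put $f(x,x')=w(g,x)^{-1}w(g,z)$. For $s\in\Gamma_1$ we have $w(g,sx)=w(s,gx)w(g,x)w(s,x)^{-1}$, and hence
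\[
f(sx,sx')=w(s,x)\,w(g,x)^{-1}\,w(s,gx)^{-1}w(s,gz)\,w(g,z)\,w(s,z)^{-1}.
\]
By bi-invariance,
\[
d_Z(s\cdot f,f)\le\int d\big(w(s,gx),w(s,gz)\big)+\int d\big(w(s,z),w(s,x')\big).
\]
Now $w(s,\cdot)$ is a limit in measure of functions of finitely many coordinates. So the second integral tends to $0$ as $n\to\infty$. For fixed $n$ the first tends to $0$ as $g\to\infty$ in $\Gamma_2$, because $gx$ and $gz$ agree outside $\Gamma_1\times gQ_n$. A diagonal choice $g=g_n$ gives $f_n$.

In the situation of \eqref{eq:affine}, $f_n$ takes values in $E$, and we replace it by $(f_n+f_n^*)/2$.
\end{proof}

To make these points converge we need two rigidity statements for almost equivariant maps. In the first, the embedding $\Psi$ is not assumed to be equivariant.

\begin{proposition}\label{prop:nonexact}
Let $Y=Y_0^\Delta$ be a Bernoulli shift of a non-exact group $\Delta$. Let $\Delta$ act isometrically on a bounded separable metric space $(Z,d)$. Assume that there is a bounded injection $\Psi$ of $Z$ into a Hilbert space $\cH$ such that $\Psi$ and $\Psi^{-1}$ are uniformly continuous. If measurable maps $F_n\colon Y\to Z$ satisfy
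\[
\int d\big(F_n(sy),sF_n(y)\big)\,dy\to0\qquad(s\in\Delta),
\]
then $\iint d(F_n(y),F_n(y'))\,dy\,dy'\to0$.
\end{proposition}

\begin{proof}
Otherwise we may assume that the double integrals are bounded away from $0$. Put $F_n^g(y)=gF_n(g^{-1}y)$, and let $u_n^g\in L^2(Y,\cH)$ be $\Psi\circ F_n^g$ minus its mean. Write $\EE_Q$ for conditional expectation on the coordinates in $Q$.

The metrics $\int d(F,F')$ and $\|\Psi\circ F-\Psi\circ F'\|_2$ are uniformly equivalent, with moduli that do not depend on the underlying probability space. Since $\Delta$ acts on $Z$ isometrically, this gives:
\begin{itemize}
\item[(a)] $\|u_n^g\|_2\ge\kappa$ for some $\kappa>0$ and all $n,g$;
\item[(b)] $\sup_g\|u_n^{gs}-u_n^g\|_2\to0$ as $n\to\infty$, for each $s$;
\item[(c)] $\sup_g\|u_n^g-\EE_{gQ}u_n^g\|_2\to0$ as the finite set $Q$ increases to $\Delta$, for each $n$.
\end{itemize}
For (c), approximate $F_n$ in measure by a function $F'$ of the coordinates in $Q$, and note that $gF'(g^{-1}y)$ depends only on those in $gQ$.

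Every $u\in L^2(Y,\cH)$ of mean zero is an orthogonal sum $\sum_Ju_J$ over the finite nonempty sets $J\subset\Delta$. Here $u_J\in L^2_0(Y_0)^{\otimes J}\otimes\cH$, and $L^2_0$ denotes the functions of mean zero. If $\|u\|_2=1$, then
\[
\mu(u)(v)=\sum_{J\ni v}|J|^{-1}\|u_J\|_2^2
\]
is a probability measure on $\Delta$. By Cauchy--Schwarz, $\|\mu(u)-\mu(u')\|_1\le2\|u-u'\|_2$.

Let $S\subset\Delta$ be finite and $0<\eta<\kappa$. Choose $n$ so that the suprema in (b) are at most $\eta$ for $s\in S$. Then choose $Q$ so that the supremum in (c) is at most $\eta$. The measures
\[
\nu_g=\mu\big(\EE_{gQ}u_n^g/\|\EE_{gQ}u_n^g\|_2\big)
\]
are supported on $gQ$, and $\|\nu_{gs}-\nu_g\|_1\le12\eta/(\kappa-\eta)$ for $s\in S$. Thus $\Delta$ is exact, a contradiction.
\end{proof}

The second statement rests on an equivariant change of density. We use the least norm argument of \cite[\S3]{AMTT}; the Ryll-Nardzewski theorem would give another proof.

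\begin{lemma}\label{lem:density}
Let a countable group $\Delta$ act on a compact Hausdorff space $K$, and by linear isometries on a reflexive Banach space $W$. If there is a nonzero bounded equivariant operator $T\colon C(K)\to W$, then $K$ carries an invariant probability measure.
\end{lemma}

\begin{proof}
Choose a measure $\nu$ of norm one in the range of $T^*$. Its translates lie in the image of a ball of $W^*$, so they form a relatively weakly compact set. Let $\lambda$ be a convex combination of all the measures $g|\nu|$, with positive coefficients. It is quasi-invariant. By the Dunford--Pettis theorem the densities $\phi_g=d(g|\nu|)/d\lambda$ are uniformly integrable. Choose $M$ with $\int_{\{\phi_g\le M\}}\phi_g\,d\lambda\ge1/2$ for all $g$. Then
\[
\int\phi_g^{1/2}\,d\lambda\ge\frac1{2\sqrt M}\qquad(g\in\Delta).
\]
The orthogonal representation $u\mapsto(d(g\lambda)/d\lambda)^{1/2}\,u\circ g^{-1}$ on $L^2(\lambda)$ permutes the functions $\phi_g^{1/2}$. Their closed convex hull has a unique element $u$ of least norm, which is therefore invariant. It satisfies $\int u\,d\lambda\ge1/(2\sqrt M)$. So $u^2\lambda$ is a nonzero finite invariant measure.
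\end{proof}

A Banach space $E$ is \emph{UMD} if there is $C_E$ such that $\|\sum a_id_i\|_2\le C_E\|\sum d_i\|_2$ for all finite $E$-valued martingale difference sequences $(d_i)$ and all scalars $|a_i|\le1$. This is an isomorphic invariant, and $L^p$ is UMD for $1<p<\infty$. If $E$ is UMD, then every Bochner space $L^2(E)$ is UMD and hence superreflexive, so its ultrapowers are reflexive. See \cite[Chapter 4]{HNVW}.

\begin{proposition}\label{prop:umd}
Let $Y$ be a Bernoulli shift of a non-amenable group $\Delta$, and let $\pi$ be an isometric representation of $\Delta$ on a UMD space $E$. Put $(\sigma_gF)(y)=\pi(g)F(g^{-1}y)$. If a bounded sequence $F_n\in L^2_0(Y,E)$ satisfies $\|\sigma_gF_n-F_n\|_2\to0$ for all $g$, then $\|F_n\|_2\to0$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $\inf_n\|F_n\|_2>0$ and, by approximation, that each $F_n$ depends on finitely many coordinates. Let $\tau\in[0,1]^\Delta$ have independent uniform coordinates, and let $\Delta$ act diagonally on $W=L^2(Y\times[0,1]^\Delta,E)$. For $F$ of mean zero depending on finitely many coordinates, put
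\[
d_vF(\cdot,\tau)=\EE_{\{u:\tau_u\le\tau_v\}}F-\EE_{\{u:\tau_u<\tau_v\}}F\qquad(v\in\Delta).
\]
Only finitely many of these functions are nonzero. For almost every $\tau$, they are martingale differences in the order given by $\tau$, and their sum is $F$. So $T_F(a)=\sum_va(v)d_vF$ defines an operator $\ell^\infty(\Delta)\to W$, depending linearly on $F$, with
\[
\|T_F\|\le C_E\|F\|_2,\qquad T_F(1)=F,\qquad T_{\sigma_gF}(ga)=\sigma_gT_F(a).
\]
In particular $\|T_F(ga)-\sigma_gT_F(a)\|\le C_E\|F-\sigma_gF\|_2\|a\|_\infty$. Thus $(T_{F_n})$ defines a nonzero equivariant operator from $\ell^\infty(\Delta)$ to an ultrapower of $W$. By Lemma \ref{lem:density}, $\ell^\infty(\Delta)$ has an invariant mean, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $w$ be a cocycle. By Lemma \ref{lem:untwist} (i) and (ii), it is enough to find a $\Gamma_1$-fixed point in $Z_w$. Note that $X$ and $X\times X$ are Bernoulli shifts of $\Gamma_1$.

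(1) Regard $G$ as a subgroup of $\mathcal U(\ell^2)$ and put $\Psi(u)=(2^{-j}ue_j)_j$, where $(e_j)$ is an orthonormal basis. Then $\|\Psi(u)-\Psi(u')\|$ is a compatible left-invariant metric on $G$, so it is uniformly equivalent to $d$. The map $f\mapsto\Psi\circ f$ shows that $Z_w$ satisfies the hypothesis of Proposition \ref{prop:nonexact}.

Take $f_n$ from Lemma \ref{lem:almost}. Define $L_{n,k},K_n\colon X\to Z_w$ by
\[
L_{n,k}(x)(y,y')=f_n(x,y)^{-1}f_k(x,y'),\qquad K_n(y)(x',x)=f_n(x',y)f_n(x,y)^{-1}.
\]
For $s\in\Gamma_1$, bi-invariance gives
\begin{align*}
\int d_Z\big(L_{n,k}(sx),s\cdot L_{n,k}(x)\big)\,dx&\le d_Z(s\cdot f_n,f_n)+d_Z(s\cdot f_k,f_k),\\
\int d_Z\big(K_n(sy),s\cdot K_n(y)\big)\,dy&\le2d_Z(s\cdot f_n,f_n).
\end{align*}
Since $d(a^{-1}b,(a')^{-1}b')=d(a'a^{-1},b'b^{-1})$ in $G$, we also have
\[
\iint d_Z\big(K_n(y),K_k(y')\big)\,dy\,dy'=\iint d_Z\big(L_{n,k}(x),L_{n,k}(x')\big)\,dx\,dx' .
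\]
By Proposition \ref{prop:nonexact}, the right side tends to $0$ along every sequence of pairs with $n,k\to\infty$. By the triangle inequality $(K_n)$ is Cauchy in measure, and its limit is constant. The limit is also $\Gamma_1$-equivariant, so its value is a fixed point.

(2) Apply Theorem \ref{thm:popa} to the $\Lambda$-component of $w$. This puts us in the situation of \eqref{eq:affine}. Take $f_n\in V$ from Lemma \ref{lem:almost}. The retraction $R(\xi)=\xi/\max(1,\|\xi\|)$ is odd and $2$-Lipschitz, and it commutes with $\pi$. So $F_{n,k}=R\circ(f_n-f_k)$ is bounded by $1$ and has mean zero. For $s\in\Gamma_1$ we have $\sigma_sF_{n,k}-F_{n,k}\to0$ in measure, and hence in $L^2$, as $n,k\to\infty$. By Proposition \ref{prop:umd},
\[
\rho(f_n-f_k)=\|F_{n,k}\|_2\to0 .
\]
The limit of $(f_n)$ is the required fixed point.
\end{proof}

\section{Kazhdan groups and non-unitarizable representations}

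In this section we prove Theorem \ref{thm:positive} (ii). Let $\Gamma$ be an infinite Kazhdan group with finite generating set $S$. We use the Delorme--Guichardet theorem: every $1$-cocycle of $\Gamma$ in an orthogonal representation is a coboundary \cite[Theorem 2.12.4]{BHV}.

By Lemma \ref{lem:untwist} (iii), we may assume that the base of $X$ is non-atomic. We then identify the $\Gamma$-space $Y=X\times X$ with $\{-1,1\}^I$, where $I=\Gamma\times\N$, and write $m$ for its measure. By Theorem \ref{thm:popa} we may assume that we are in the situation of \eqref{eq:affine}, with $E=H$ a Hilbert space. We write $\pi$ for $\pi\circ\theta$. There is $C\ge1$ with
\begin{equation}\label{eq:C}
C^{-1}\|\xi\|\le|\pi(g)\xi|\le\|\xi\|\qquad(g\in\Gamma,\ \xi\in H).
\end{equation}
By Lemma \ref{lem:untwist} (i), it remains to prove the following.

\begin{theorem}\label{thm:T}
Let $b\colon\Gamma\to V$ satisfy $b(gh)=b(g)+\sigma_gb(h)$. Then there is $f\in V$ with $b(g)=f-\sigma_gf$ for all $g$.
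\end{theorem}

We cannot average the Hilbert norms $|\pi(v)^{-1}\xi|$ over all $v\in\Gamma$. We will instead let the function under consideration select $v$. For square integrable functions this is a form of Fell's absorption principle.

\begin{lemma}\label{lem:fell}
The space $L^2_0(Y,H)$ has an equivalent $\sigma$-invariant Hilbert norm.
\end{lemma}

\begin{proof}
Expand $F(y)=\sum_J\hat F(J)\prod_{i\in J}y_i$ over the finite nonempty sets $J\subset I$. The quadratic form $\sum_J|J|^{-1}\sum_{(v,k)\in J}|\pi(v)^{-1}\hat F(J)|^2$ is invariant. By \eqref{eq:C} it defines an equivalent norm.
\end{proof}

Large values occur on sets of small measure. We locate such a set in $\Gamma$ by recording which coordinates carry the information that it occurs. This idea is due to Fr\c aczyk \cite{Fr}. We prove the version we need. A \emph{cylinder} is a subset of $Y$ depending on finitely many coordinates.

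\begin{lemma}\label{lem:locate}
To each cylinder $A$ with $0<m(A)\le1/3$ one can assign a measurable map $p_A\colon A\to{\rm Prob}(\Gamma)$ so that $p_{gA}(gy)=g_*p_A(y)$, and so that for $A\subset A'$,
\[
\int_A\|p_A-p_{A'}\|_1\,dm\le\frac{24\,m(A')}{\sqrt{\log(1/m(A'))}} .
\]
\end{lemma}

\begin{proof}
Order $I$ by independent uniform labels $\tau_i$, and fix $\tau$ for the moment. Let $m_A=m(\,\cdot\mid A)$. For $y\in A$, let $\beta^A_i(y)$ be the conditional mean under $m_A$ of the coordinate $i$, given that the earlier coordinates agree with those of $y$. It vanishes unless $A$ depends on $i$. Put $L=\log(1/m(A))$ and $K=m(A')/m(A)$. On $A$ we have
\begin{equation}\label{eq:product}
\prod_i(1+\beta_i^Ay_i)=e^L,
\end{equation}
so the vector $\beta^A(y)\in\ell^2(I)$ is nonzero.

The relative entropy of $m_A$ is $\log K$ with respect to $m_{A'}$, and $L$ with respect to $m$. By Pinsker's inequality, two laws on $\{-1,1\}$ with means $\beta,\beta'$ have relative entropy at least $(\beta-\beta')^2/2$. The chain rule for relative entropy therefore gives
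\[
\int|\beta^A-\beta^{A'}|^2\,dm_A\le2\log K,\qquad\int|\beta^A|^2\,dm_A\le2L .
\]
By \eqref{eq:product}, $L\le|\beta^A|^2+\sum_i\beta_i^A(y_i-\beta_i^A)$. The last sum consists of martingale differences under $m_A$, so its second moment is at most $2L$. By Chebyshev's inequality, $m_A(|\beta^A|^2<L/2)\le8/L$.

Now average over $\tau$ and define
\[
p_A(y)(v)=\int\frac{\sum_k\beta^A_{(v,k)}(y)^2}{|\beta^A(y)|^2}\,d\tau .
\]
This assignment is equivariant. For each $\tau$, the integrands for $A$ and $A'$ are probability measures on $\Gamma$ at $\ell^1$-distance at most $\min(2,\,4|\beta^A-\beta^{A'}|/|\beta^A|)$. Hence
\[
\int\|p_A-p_{A'}\|_1\,dm_A\le\frac{16}L+8\sqrt{\frac{\log K}L}.
\]
Multiply by $m(A)=m(A')/K$, and use $\sqrt{\log K}\le K$ and $L\ge\log(1/m(A'))\ge1$.
\end{proof}

Fix a free ultrafilter $\cU$ on $\N$ and positive numbers $r_n\to0$. Let $\cV$ be the group of sequences $F=(F_n)$ in $V$ with
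\[
\brho(F):=\lim_{\cU}\rho(F_n)/r_n<\infty,
\]
modulo those with $\brho(F)=0$. As a metric ultraproduct it is complete. The group $\Gamma$ acts on it by isometric automorphisms, again denoted by $\sigma$.

\begin{proposition}\label{prop:limit}
Every $1$-cocycle $\bb\colon\Gamma\to\cV$ is a coboundary.
\end{proposition}

\begin{proof}
Call a sequence $B=(B_n)$ of measurable subsets of $Y$ \emph{small} if each $B_n$ is invariant under $(x,x')\mapsto(x',x)$ and $\mm(B):=\lim_\cU m(B_n)/r_n^2<\infty$. Set operations, translations and the products $1_BF\in\cV$ are defined termwise. We have
\begin{equation}\label{eq:pyth}
\brho(F)^2=\brho(1_BF)^2+\brho(F-1_BF)^2,\qquad\brho(1_BF)^2\le\mm(B).
\end{equation}

\emph{Step 1: a splitting of $\cV$.} Let $\cV_0$ consist of those $F$ with $1_BF=0$ for all small $B$. Let $\cV_1$ be the closure of the set of all elements $1_BF$. Both are closed invariant subgroups. The small sets are directed by inclusion. By \eqref{eq:pyth}, the net $(1_BF)_B$ is Cauchy for each $F\in\cV$. Its limit defines an additive, equivariant, contractive projection of $\cV$ onto $\cV_1$ with kernel $\cV_0$. So it suffices to treat cocycles with values in $\cV_0$ and in $\cV_1$ separately.

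\emph{Step 2: cocycles in $\cV_0$.} Let $F\in\cV_0$ and $\varepsilon>0$. The sets $\{\|F_n\|>\varepsilon\}$ form a small set, so $F$ has a representative bounded by $\varepsilon$. On functions bounded by $1$, $\rho$ is the $L^2$-norm. Using representatives bounded by $1/2$, we obtain an additive, isometric and equivariant map $F\mapsto(F_n/r_n)$ from $\cV_0$ into the ultrapower of $L^2_0(Y,H)$. Its image is closed, and it is stable under real scalars because $\varepsilon$ is arbitrary. By Lemma \ref{lem:fell} the image is an orthogonal representation for an equivalent norm. So every cocycle in $\cV_0$ is a coboundary.

\emph{Step 3: invariant kernels on $\cV_1$.} Let $B$ be small. Choose nonempty cylinders $A_n$ with $\lim_\cU m(A_n)/r_n^2<\infty$ and $\lim_\cU m(B_n\setminus A_n)/r_n^2=0$. Put
\[
\psi_B(F)=\lim_\cU\frac1{r_n^2}\int_{A_n\cap B_n}\sum_{v\in\Gamma}p_{A_n}(y)(v)\Big(1-e^{-|\pi(v)^{-1}F_n(y)|^2}\Big)\,dm(y).
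\]
This does not depend on the choice of $(A_n)$: compare two choices with their union, using Lemma \ref{lem:locate}. It follows that $\psi_B(F)$ is finitely additive in $B$, and that $\psi_{gB}(\sigma_gF)=\psi_B(F)$. Gaussian kernels are positive definite, so the kernel $\psi_B(F-F')$ is conditionally negative definite. By \eqref{eq:C},
\begin{equation}\label{eq:compare}
\frac1{2C^2}\,\brho(1_BF)^2\le\psi_B(F)\le\brho(1_BF)^2 .
\end{equation}
Since $\psi_B^{1/2}$ is subadditive, $\psi_B(F)$ is also independent of the representative of $F$.

For a finitely supported real measure $\alpha$ of total mass zero on $\cV_1$, put
\[
Q_B(\alpha)=-\tfrac12\sum_{F,F'}\alpha(F)\alpha(F')\psi_B(F-F').
\]
These are nonnegative quadratic forms, additive in $B$, with $Q_B(\delta_F-\delta_{F'})=\psi_B(F-F')$. By \eqref{eq:compare} they increase to a finite quadratic form $Q$. Let $\cH$ be the Hilbert space obtained from $Q$ by separation and completion. Each $Q_B\le Q$ extends continuously to $\cH$. For every $u\in\cH$,
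\begin{equation}\label{eq:tight}
\sup_BQ_B(u)=Q(u),\qquad Q_B(u)\to0\ \text{ as }\ \mm(B)\to0 .
\end{equation}
Both statements hold for finitely supported $\alpha$, the second by \eqref{eq:pyth} and \eqref{eq:compare}. They extend to $\cH$ by density.

\emph{Step 4: cocycles in $\cV_1$.} Let $\bb$ take values in $\cV_1$. Pushing measures forward under $F\mapsto\bb(g)+\sigma_gF$ defines an orthogonal representation $U$ on $\cH$ with $Q_{gB}(U_gu)=Q_B(u)$. The map $g\mapsto\delta_{\bb(g)}-\delta_0$ is a cocycle for $U$. So it equals $z-U_gz$ for some $z\in\cH$. Consequently $\sup_g\brho(\bb(g))<\infty$ by \eqref{eq:compare}, and
\begin{equation}\label{eq:cauchy}
\psi_B(\bb(g)-\bb(h))=Q_B(U_gz-U_hz)\le2Q_{g^{-1}B}(z)+2Q_{h^{-1}B}(z).
\end{equation}

By property (T) and ergodicity, for each $\varepsilon>0$ some finitely supported probability measure $\mu$ on $\Gamma$ acts on $L^2_0(Y)$ with norm at most $\varepsilon$. Then
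\[
\sum_g\mu(g)\,m(g^{-1}B_n\cap B_n)\le m(B_n)^2+\varepsilon\,m(B_n).
\]
Hence $\inf_g\mm(g^{-1}B\cap B)=0$ for every small $B$. The sets $\{g:\mm(g^{-1}B\cap B)<\varepsilon\}$ therefore generate a proper filter $\mathcal F$ on $\Gamma$. Along $\mathcal F$ we have $\mm(g^{-1}B\cap B')\to0$ for all small $B,B'$. In particular $\mathcal F$ is invariant under left translations. Since
\[
Q_{g^{-1}B}(z)\le Q_{g^{-1}B\cap B'}(z)+Q(z)-Q_{B'}(z),
\]
it follows from \eqref{eq:tight} that $Q_{g^{-1}B}(z)\to0$ along $\mathcal F$.

By \eqref{eq:cauchy} and \eqref{eq:compare}, $1_B\bb(g)$ converges along $\mathcal F$ to some $\xi_B\in\cV_1$. These elements are uniformly bounded, and $1_B\xi_{B'}=\xi_B$ for $B\subset B'$. By \eqref{eq:pyth} the net $(\xi_B)$ converges to some $\xi\in\cV_1$ with $1_B\xi=\xi_B$. Multiply the identity $\bb(sg)=\bb(s)+\sigma_s\bb(g)$ by $1_B$ and pass to the limit along $\mathcal F$. We get $1_B\xi=1_B(\bb(s)+\sigma_s\xi)$ for every small $B$. As $\cV_0\cap\cV_1=0$, this gives $\bb(s)=\xi-\sigma_s\xi$ for all $s\in\Gamma$.
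\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
We use the rescaling argument of Shalom \cite[\S6]{Sh} and Gromov \cite{Gr}. Suppose that $b$ is not a coboundary, and fix $n$. Choose $t>0$ with $\max_{s\in S}\rho(tb(s))\le1/n$. The continuous function
\[
r(f)=\max_{s\in S}\rho(tb(s)+\sigma_sf-f)
\]
has no zero on $V$. There is $f$ with $r(f)\le1/n$ such that $r(f')>r(f)/2$ whenever $\rho(f'-f)\le n\,r(f)$. Otherwise, starting at $0$ and repeatedly halving $r$ would give a Cauchy sequence converging to a zero of $r$.

Put $r_n=r(f)$ and $b_n(g)=tb(g)+\sigma_gf-f$. Then $0<r_n\le1/n$, $\max_{s\in S}\rho(b_n(s))=r_n$, and
\[
\max_{s\in S}\rho(b_n(s)+\sigma_s\xi-\xi)>r_n/2\qquad\text{whenever }\xi\in V,\ \rho(\xi)\le nr_n .
\]
Form $\cV$ with these numbers $r_n$. Then $\bb(g)=(b_n(g))$ is a cocycle in $\cV$ which is not a coboundary. This contradicts Proposition \ref{prop:limit}.
\end{proof}

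Theorem \ref{thm:main} leaves one case of Theorem \ref{thm:popa} undecided for the class $\Usin$.

\begin{question}
Are the Bernoulli shifts of every non-exact Kazhdan group $G$-superrigid for all $G\in\Usin$?
\end{question}

\begin{remark}
In Theorem \ref{thm:positive} (ii), Hilbert spaces cannot be replaced by UMD spaces. Let $\Gamma$ be an infinite hyperbolic Kazhdan group, and let $\lambda$ denote left translation. For large $p$ there is $u\colon\Gamma\to\R$ with $u-\lambda_gu\in\ell^p(\Gamma)$ for all $g$, but $u\notin\ell^p(\Gamma)+\R$ \cite{BP}. On $X=\{-1,1\}^\Gamma$, the formula $w(g,x)=((gx)(u-\lambda_gu),g)$, with pointwise products, defines a cocycle with values in $\ell^p(\Gamma)\rtimes_\lambda\Gamma$.

If $w$ untwists, then as in \S2 there is a fixed point $f\colon X\times X\to\ell^p(\Gamma)$. The map $F(x,x')=(x-x')u-f(x,x')$ into $\R^\Gamma$ is equivariant, so
\[
F(x,x')(e)=(x_e-x'_e)u(v)-f(vx,vx')(v)\qquad(v\in\Gamma).
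\]
The last term tends to $0$ in measure as $v\to\infty$. Hence $u$ has a limit $a$ at infinity, and $F(x,x')=a(x-x')$. Then $(x-x')(u-a)\in\ell^p(\Gamma)$ almost surely. Replacing $x'$ by $-x'$ and adding gives $u-a\in\ell^p(\Gamma)$, a contradiction.
\end{remark}

\section*{Appendix}

We record two standard consequences of weak mixing. For cocycles they go back to \cite[\S3]{Po07}; see also \cite[\S3]{Fu07}.

\begin{applemma}\label{lem:wm}
Let $\Gamma\curvearrowright X$ be weakly mixing, and let $\Gamma$ act isometrically on a separable metric space $Z$. Every equivariant measurable map $F\colon X\to Z$ is essentially constant.
\end{applemma}

\begin{proof}
The function $d(F(x),F(x'))$ is invariant on $X\times X$, so it is essentially constant. By separability its essential infimum is $0$.
\end{proof}

\begin{applemma}\label{lem:untwist}
Let $\Gamma\curvearrowright X$ be weakly mixing, and let $w$ be a cocycle with values in a Polish SIN group $G$.
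\begin{itemize}
\item[(i)] The cocycle $w$ untwists if and only if $Z_w$ has a fixed point.
\item[(ii)] If $w$ untwists on a normal subgroup $\Delta$ whose action is weakly mixing, then $w$ untwists.
\item[(iii)] If $\Gamma\curvearrowright X'$ is weakly mixing and the lift of $w$ to $X\times X'$ untwists, then $w$ untwists.
\end{itemize}
\end{applemma}

\begin{proof}
(i) If $\varphi$ untwists $w$, then $\varphi(x)\varphi(x')^{-1}$ is fixed. Conversely, let $f$ be fixed. The map $X\to Z_w$ that sends $x$ to the function $(y,y')\mapsto f(x,y)^{-1}f(x,y')$ is equivariant. By Lemma \ref{lem:wm} it is constant, and its value is fixed. This value has the form $\varphi(y)\varphi(y')^{-1}$, with $\varphi=f(x_0,\cdot)^{-1}$ for a typical $x_0$. Being fixed means that $\varphi(gy)^{-1}w(g,y)\varphi(y)=\varphi(gy')^{-1}w(g,y')\varphi(y')$ almost everywhere.

(ii) We may assume that $w(s,x)=\theta(s)$ for $s\in\Delta$. For $g\in\Gamma$ we then have $w(g,sx)=\theta(gsg^{-1})w(g,x)\theta(s)^{-1}$. So $w(g,\cdot)$ is equivariant for an isometric action of $\Delta$ on $G$, and Lemma \ref{lem:wm} applies.

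(iii) A fixed point for the lifted cocycle is an equivariant map $X'\times X'\to Z_w$. It is constant by Lemma \ref{lem:wm}, so (i) applies.
\end{proof}

\end{document}
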